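\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\isomarrow}{\stackrel{\sim}{\rightarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Chiral and Factorization Modules: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Beilinson and Drinfeld \cite[Theorem 3.4.9]{CHA} showed that a unital chiral algebra $\cA$ on a curve $X$ can be encoded as a factorization algebra. Accordingly, there are two ways for $\cA$ to act on a quasi-coherent sheaf $M$ on a power $X^{I_0}$:
\begin{enumerate}
\item Through a single chiral operation, subject to a unit axiom and a Lie identity.
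\item Through an extension of $M$ to sheaves $M_J$ on all $X^J\times X^{I_0}$, which restrict to one another on the diagonals and factorize away from them.
\end{enumerate}
Rozenblyum \cite[Theorem 3.5.1]{R} proved that these two notions are equivalent. The purpose of this paper is to give an elementary proof of his theorem.

The proof in \cite{R} adds one point at a time. It shows that the kernel of the action is itself a chiral module on the next power of $X$, by comparing Cousin complexes in two and three additional variables. The argument of \cite{CHA} for algebras rests on an acyclicity theorem for the Chevalley--Cousin complex. Francis and Gaitsgory \cite{FG} obtain derived statements for algebras and modules, in any dimension, from Koszul duality in $\infty$-categories; Nafcha \cite{N} adapts their method to families of curves. We do not treat the derived statements. For algebras on the affine line, Guzm\'an \cite{G} gives another construction, by gluing from operator product expansions.

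Our proof uses only kernels and localizations of sheaves. We define all the $M_J$ at once, as the joint kernels of the binary operations. Symmetry, factorization and the unit are then immediate, and it remains to restrict $M_J$ to a diagonal $t=0$. The main observation is that $t$ is invertible on the target of every binary operation except the one attached to that diagonal. So only one operation survives on $M_J[t^{-1}]$, and its kernel there is $M_J$. In each Jacobi identity involving it, the other two terms vanish. Its image therefore lies in the next joint kernel, and the unit shows that it is onto. This computes the restriction, with no complex and no induction on $J$.

The formula for $M_J$ is not new: it is the lowest cohomology of the Chevalley complex of \cite[\S 3.4.11]{CHA} and \cite[\S 6.2]{R}; see also \cite[Chapter 20]{FBZ}. The use of the unit to obtain surjectivity, and to read off the action from a factorization module, also comes from \cite{CHA} and \cite[Lemma 3.5.2]{R}. Our contribution is the direct verification in Lemmas \ref{key} and \ref{rigid}. We use only the definitions from these sources. Even the existence of the factorization algebra of $\cA$ follows from the argument (Remark \ref{algebras}).

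In section \ref{conv}, we set up notation. In section \ref{chiral}, we write both definitions in terms of polar parts along diagonals and prove the equivalence.

\section{Notation and Conventions}\label{conv}
We fix a smooth curve $X$ over a field $\Bbbk$ of characteristic $0$, a unital chiral algebra $\cA$ on $X$, and a finite set $I_0$. For a finite set $J$, possibly empty, put $\tilde J=J\sqcup I_0$ and $J^+=J\sqcup\{\star\}$. The coordinates on $X^{\tilde J}$ are $x_j$, $j\in\tilde J$. For $i\in J$, the projection $p_i$ forgets $x_i$. We drop braces in subscripts, writing $M_{12}$ for $M_{\{1,2\}}$.

A sheaf on $X^{\tilde J}$ means a quasi-coherent \emph{left} $D_{X^J}\boxtimes\cO_{X^{I_0}}$-module. No coherence or flatness is assumed. Tensoring with the canonical bundle of $X^J$ gives the right modules of \cite{R}, and turns derived $*$-restriction to a diagonal into the shifted $!$-restriction used there. We write $A=\cA\otimes\omega_X^{-1}$, and $1\in A$ for the unit, which is a horizontal section.

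For an effective divisor $H$, let $G(\infty H)$ be the localization of $G$ along $H$. Localization is exact, and so is the external tensor product over $\Bbbk$. All sections are local sections.

\section{Chiral Modules}\label{chiral}
\subsection{Diagonals and Polar Parts}
A \emph{diagonal} in $X^{\tilde J}$ is a divisor $\Delta_{ij}=\{x_i=x_j\}$ with $i\in J$ and $j\in\tilde J-i$. We identify it with $X^{\tilde J-i}$ by $p_i$. The loci where two coordinates of $X^{I_0}$ meet are not counted as diagonals. To each two-element subset, or \emph{pair}, $e\subset J^+$ we attach a divisor $H_e$:
\[ H_{ij}=\Delta_{ij}\quad (i,j\in J),\qquad H_{i\star}=\sum_{a\in I_0}\Delta_{ia}. \]
Let $U_J$ be the complement of all the $H_e$, and let $V_e$ be the complement of all the $H_{e'}$ with $e'\neq e$. For $i\in J$ and distinct $j,l\in J^+-i$ we have, as sets,
\begin{equation}\label{triangle}
H_{ij}\cap H_{il}\subset H_{jl},\qquad\mbox{and hence}\qquad H_{ij}\cap V_{ij}=H_{ij}\cap p_i^{-1}(U_{J-i}).
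\end{equation}

If $G$ has no nonzero sections supported on $H$, its \emph{polar part} along $H$ is $P_H(G)=G(\infty H)/G$.

\begin{lemma}\label{polar}
Let $H$ be a sum of diagonals, and let $u:G\to G'$ be a map of sheaves with no nonzero sections supported on $H$. Then $P_H(u)$ is an isomorphism if and only if $u|_\Delta$ is an isomorphism for each diagonal $\Delta$ occurring in $H$.
\end{lemma}
\begin{proof}
Raising the order of pole along one diagonal at a time gives an exhaustive filtration of $P_H(G)$. Its quotients are twists of the $G|_\Delta$ by line bundles, which proves ``if''. Conversely, the subsheaf of $P_H(G)$ killed by the ideal of $\Delta$ is $G(\Delta)/G=G|_\Delta\otimes\cO(\Delta)$.
\end{proof}

Let $i\in J$, $j\in J^+-i$, and let $G$ be any sheaf on $X^{\tilde J-i}$. The diagonals occurring in $H_{ij}$ are sections of the smooth map $p_i$, so their equations act injectively on $p_i^*G$. Thus
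\[ \Gamma_{ij}(G):=P_{H_{ij}}(p_i^*G) \]
is an exact functor of $G$. For $j\in J$ it is the $D$-module direct image from $\Delta_{ij}$. The sheaf $\Gamma_{1\star}(M)$ is the target of the chiral action in \cite{R}.

\subsection{Factorization Modules}
Let $\{A_J\}$ be the factorization algebra of $\cA$, with $A_\emptyset=\Bbbk$. It is related to $\cA$ as follows: $A_1=A$; the subsheaf $A_{12}\subset(A\boxtimes A)(\infty\Delta_{12})$ is the kernel of the chiral bracket; and the section $1\boxtimes a$ of $A_{12}$ restricts to $a$ on the diagonal.

\begin{defn}\label{factdef}
A factorization $\cA$-module on $X^{I_0}$ is a family of sheaves $F_J$ on $X^{\tilde J}$, with no nonzero sections supported on a diagonal, together with the following structure.
\begin{enumerate}
\item {\bf (Restriction)} For each surjection $\pi:\tilde J\surj\tilde I$ fixing $I_0$, with associated embedding $\Delta_\pi:X^{\tilde I}\to X^{\tilde J}$, an isomorphism $\nu_\pi:\Delta_\pi^*F_J\isomarrow F_I$. These are compatible with composition.
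\item {\bf (Factorization)} For each decomposition $J=J_1\sqcup\dots\sqcup J_r\sqcup J_\star$, where $J_\star$ may be empty, an isomorphism
\[ A_{J_1}\boxtimes\dots\boxtimes A_{J_r}\boxtimes F_{J_\star}\isomarrow F_J \]
over the open set where coordinates from different blocks $J_1,\dots,J_r,J_\star\sqcup I_0$ are distinct. These are compatible with refinement and with restriction.
\item {\bf (Unit)} For $m\in F_\emptyset$, the section $1\boxtimes m$ extends to a section of $F_1$ whose restriction to each $\Delta_{1a}$, $a\in I_0$, is $m$.
\end{enumerate}
Morphisms are families of maps that respect restriction and factorization.
\end{defn}

This is \cite[Definition 3.3.1]{R}, with sheaves on the parametrized Ran space written out. Each $\Delta_\pi$ is a composite of relabelings and embeddings of diagonals, so the $\nu_\pi$ are automatically derived isomorphisms. We have imposed the unit axiom for one point only. The proof below supplies the unit maps for any number of points, so this does not change the category. Note that $\{A_J\}$ is a factorization module with $I_0=\emptyset$.

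\subsection{Chiral Modules}
In terms of left modules, the chiral bracket is a map
\[ \mu_{12}:(A\boxtimes A)(\infty\Delta_{12})\to\Gamma_{12}(A). \]
Let $\mu_{21}$ be the same map with the labels exchanged. The axioms of a chiral algebra read as follows.
\begin{itemize}
\item On sections with $1$ in the first place, $\mu_{12}$ is the projection $(p_1^*A)(\infty\Delta_{12})\to\Gamma_{12}(A)$.
\item We have $\mu_{21}=\tau\mu_{12}$, where $\tau:\Gamma_{12}(A)\isomarrow\Gamma_{21}(A)$ is given by the connection and is the identity on simple poles. (The sign in the skew-symmetry of right modules is absorbed by $x_2-x_1=-(x_1-x_2)$.)
\item On $X^3$, a signed sum of the three double brackets, which begin with the pairs $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, is zero. Here each target is identified with the direct image of $A$ from the main diagonal.
\end{itemize}

For a quasi-coherent sheaf $M$ on $X^{I_0}$, put
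\[ N_J=(A^{\boxtimes J}\boxtimes M)\Big(\infty\sum_e H_e\Big). \]
Let $u_i:p_i^*N_{J-i}\to N_J$ insert $1$ in the $i$-th place. We also write $u_i$ for its extension to any localization along diagonals. A \emph{unital action} on $M$ is a map $\mu_{1\star}:N_1\to\Gamma_{1\star}(M)$ such that $\mu_{1\star}u_1$ is the projection $(p_1^*M)(\infty H_{1\star})\to\Gamma_{1\star}(M)$.

Given a unital action, we tensor the bracket or the action with the remaining factors and localize along the remaining divisors. This gives the \emph{binary operations}
\[ \mu_{ij}:N_J\to\Gamma_{ij}(N_{J-i}),\qquad i\in J,\ j\in J^+-i. \]
To identify the target, note that it is supported on $H_{ij}$. By (\ref{triangle}), localizing it to $V_{ij}$ is the same as localizing it to $p_i^{-1}(U_{J-i})$. We abbreviate $\Gamma_{ij}(\mu_{kl})\circ\mu_{ij}$ to $\mu_{kl}\mu_{ij}$. By construction:
\begin{enumerate}
\item[(a)] For $e\neq\{i,j\}$, a local equation of $H_e$ is invertible on the source and target of $\mu_{ij}$. So $\ker\mu_{ij}$ is stable under division by it, and membership in $\ker\mu_{ij}$ can be tested on $V_{ij}$.
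\item[(b)] On $(p_i^*N_{J-i})(\infty H_{ij})$, the map $\mu_{ij}u_i$ is the projection to $\Gamma_{ij}(N_{J-i})$. Operations not involving $i$ commute with $u_i$.
\item[(c)] Operations on disjoint pairs commute, since they act on different tensor factors.
\end{enumerate}

Now take $J=\{1,2\}$, and let $t,f_1,f_2$ be local equations of $H_{12},H_{1\star},H_{2\star}$. The sheaf $G=p_1^*\Gamma_{2\star}(M)$ is supported on $H_{2\star}$, so by (\ref{triangle}) $t$ is invertible on $G[f_1^{-1}]$. Hence
\begin{equation}\label{target}
\Gamma_{12}\Gamma_{2\star}(M)=G[t^{-1}]/G\ \subset\ G[f_1^{-1}]/G=\Gamma_{1\star}\Gamma_{2\star}(M)=\Gamma_{2\star}\Gamma_{1\star}(M).
\end{equation}

\begin{defn}
A chiral $\cA$-module on $X^{I_0}$ is a quasi-coherent sheaf $M$ with a unital action such that, as maps $N_{12}\to\Gamma_{1\star}\Gamma_{2\star}(M)$,
\begin{equation}\label{lie}
\mu_{1\star}\mu_{2\star}=\mu_{2\star}\mu_{1\star}+\mu_{2\star}\mu_{12}.
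\end{equation}
Morphisms are maps of sheaves that commute with the action.
\end{defn}

This is \cite[Definition 3.4.1]{R}, where the three composites are called $\mu_{1,\{2,3\}}$, $\mu_{2,\{1,3\}}$ and $\mu_{\{1,2\},3}$. The last one carries the opposite sign there. That sign depends on how direct images are identified with polar parts. With our identifications it is forced by the unit axiom, as the computation at the end of Lemma \ref{key} shows.

\subsection{Equivalence of Categories}
\begin{thm}[Rozenblyum]\label{equiv}
The functor $F\mapsto F_\emptyset$ lifts to an equivalence from factorization $\cA$-modules on $X^{I_0}$ to chiral $\cA$-modules on $X^{I_0}$. Its inverse sends $M$ to the family
\begin{equation}\label{kernel}
M_J=\bigcap_{i\in J,\ j\in J^+-i}\ker\mu_{ij}\ \subset\ N_J.
\end{equation}
\end{thm}

Formula (\ref{kernel}) makes sense for any unital action. We have $M_\emptyset=M$, and $M_J$ has no nonzero sections supported on a diagonal. By (b), insertion of the unit restricts to a map
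\[ u_i:p_i^*M_{J-i}\to M_J. \]
The following lemma is the main step.

\begin{lemma}\label{key}
A unital action satisfies (\ref{lie}) if and only if
\[ u_i|_{\Delta_{ij}}:M_{J-i}\to M_J|_{\Delta_{ij}} \]
is an isomorphism for all $J$, all $i\in J$ and all $j\in\tilde J-i$.
\end{lemma}
\begin{proof}
Assume (\ref{lie}). Fix $i\in J$ and $j\in J^+-i$, and let $s\in M_J(\infty H_{ij})\subset N_J$. By (a), every operation on a pair other than $\{i,j\}$ kills $s$.

We claim that $\mu_{kl}\mu_{ij}(s)=0$ for every operation $\mu_{kl}$ on $N_{J-i}$. If $j\notin\{k,l\}$, this follows from (c). Otherwise, take the Jacobi identity for the triple $\{i,k,l\}$, or (\ref{lie}) if the triple contains $\star$. Tensor it with the remaining factors and localize. It expresses $\mu_{kl}\mu_{ij}$, followed by an injection, as a signed sum of two composites that begin with the other two pairs in the triple. Both kill $s$, which proves the claim.

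Since $\Gamma_{ij}$ is exact, the claim says that $\mu_{ij}(s)\in\Gamma_{ij}(M_{J-i})$. Moreover, $\mu_{ij}(s)=0$ exactly when $s\in M_J$. We obtain maps
\begin{equation}\label{inverse}
\Gamma_{ij}(M_{J-i})\xrightarrow{\ u_i\ }P_{H_{ij}}(M_J)\xrightarrow{\ \mu_{ij}\ }\Gamma_{ij}(M_{J-i}).
\end{equation}
The second is injective, and the composite is the identity by (b). So both are isomorphisms, and Lemma \ref{polar} gives the assertion.

Conversely, suppose that the $u_i$ are isomorphisms on diagonals. Take $J=\{1,2\}$, keep the notation of (\ref{target}), and put $L=p_1^*N_2$. Apply Lemma \ref{polar} to $u_1$ along $H_{12}+H_{1\star}$ and then invert $f_2$; apply it also to $u_2$ along $H_{2\star}$. This gives
\[ N_{12}=M_{12}[f_2^{-1}]+u_1\big(L[(f_1t)^{-1}]\big),\qquad
M_{12}[f_2^{-1}]=M_{12}+u_2\big((p_2^*M_1)[f_2^{-1}]\big). \]
We check (\ref{lie}) on the two summands of $N_{12}$. On $M_{12}[f_2^{-1}]$, the maps $\mu_{1\star}$ and $\mu_{12}$ vanish by (a). By the second equality and (b), $\mu_{2\star}$ sends this summand into $\Gamma_{2\star}(M_1)$, which $\mu_{1\star}$ kills. So all three terms vanish.

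For the other summand, $f_2$ is invertible on $L$, and by (\ref{triangle}) the functions $f_1$ and $t$ generate the unit ideal once $f_2$ is inverted. Hence
\[ L[(f_1t)^{-1}]=L[f_1^{-1}]+L[t^{-1}]. \]
For a section $s$ of this sheaf, let $\bar s\in G[f_1^{-1}]/G$ be the class of $(p_1^*\mu_{2\star})(s)$. By (a) and (b), the three terms of (\ref{lie}), in the order written, send $u_1s$ to
\[ \bar s,\ \bar s,\ 0\quad\mbox{if } s\in L[f_1^{-1}],\qquad\qquad
   \bar s,\ 0,\ \bar s\quad\mbox{if } s\in L[t^{-1}]. \]
The identity holds in both cases.
\end{proof}

Now let $F$ be a factorization module and put $M=F_\emptyset$. Factorization over $U_J$ embeds $F_J$ in $N_J$. Under these embeddings, the factorization isomorphisms are the tautological ones, and $\nu_\pi$ is the relabeling map when $\pi$ is a bijection. Indeed, both statements can be checked on $U_J$, where they are the compatibilities in Definition \ref{factdef}.

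\begin{lemma}\label{rigid}
There is a unique unital action on $M$ such that $F_J=M_J$ for all $J$. For each diagonal $\Delta_{ij}$, the restriction isomorphism $\nu:F_J|_{\Delta_{ij}}\isomarrow F_{J-i}$ is inverse to $u_i|_{\Delta_{ij}}$.
\end{lemma}
\begin{proof}
By the unit axiom and Lemma \ref{polar}, $u_1$ induces an isomorphism $\Gamma_{1\star}(M)\isomarrow N_1/F_1$. Thus there is exactly one unital action with kernel $F_1$, namely
\begin{equation}\label{action}
N_1\to N_1/F_1\xrightarrow{\ u_1^{-1}\ }\Gamma_{1\star}(M).
\end{equation}

Over $V_{ij}$, factorization identifies $F_J$ with $A_{ij}\boxtimes A^{\boxtimes(J-i-j)}\boxtimes M$ if $j\in J$, and with $A^{\boxtimes(J-i)}\boxtimes F_i$ if $j=\star$. In either case this is $\ker\mu_{ij}$. By (a), it follows that $F_J\subset M_J$, with equality over every $V_e$.

Let $t$ be a local equation of a diagonal $\Delta$ occurring in $H_{ij}$, and let $s\in M_J$ satisfy $ts\in F_J$. Over $V_{ij}$ the section $s$ lies in $F_J$. So the class of $ts$ in $F_J|_\Delta\simeq F_{J-i}$ vanishes on $\Delta\cap V_{ij}$, which is $U_{J-i}$ by (\ref{triangle}). Since $F_{J-i}\subset N_{J-i}$, this class is zero. Thus $ts\in tF_J$, and $s\in F_J$. We have shown that the equation of every diagonal acts injectively on $M_J/F_J$. As this quotient vanishes on $U_J$, it is zero.

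Finally, the equality $\nu\circ u_i|_\Delta=\mathrm{id}$ can also be checked on $\Delta\cap V_{ij}$. There, by factorization, it is the unit axiom for $A_{ij}$ or for $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Lemmas \ref{rigid} and \ref{key}, the action (\ref{action}) makes $M=F_\emptyset$ a chiral module. The construction is functorial in $F$.

\emph{Full faithfulness.} A morphism $F\to F'$ is determined by its component $\phi:M\to M'$, since it equals $\mathrm{id}\boxtimes\phi$ over $U_J$. Conversely, if $\phi$ commutes with the actions, then $\mathrm{id}\boxtimes\phi$ preserves the joint kernels. It respects factorization and relabeling. It commutes with the $u_i$, and hence with restriction by Lemma \ref{rigid}.

It remains to make $\{M_J\}$ a factorization module when $M$ is a chiral module. First apply Lemma \ref{rigid} to $\{A_J\}$ itself. It shows that $A_J$ is the joint kernel of the brackets, and that its restriction maps are inverse to insertion of the unit.

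\emph{Factorization.} Over the open set attached to a decomposition of $J$, the sheaf $N_J$ is an external product with one factor for each block. Count $\star$ as part of the block $J_\star$. An operation whose indices lie in different blocks vanishes on this open set, because its target does. Each of the other operations acts on a single factor. Since $\boxtimes$ is exact, the joint kernel is $A_{J_1}\boxtimes\dots\boxtimes A_{J_r}\boxtimes M_{J_\star}$. These are equalities of subsheaves of $N_J$, so they are compatible with refinement.

\emph{Restriction.} An injection $\sigma:I\to J$ gives a projection $p_\sigma:X^{\tilde J}\to X^{\tilde I}$ and a map $u_\sigma:p_\sigma^*M_I\to M_J$, which inserts $1$ in the missing places. These maps are compatible with composition of injections. If $\sigma$ is a section of $\pi:\tilde J\surj\tilde I$, then $p_\sigma\Delta_\pi=\mathrm{id}$, and we get a map
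\[ \Delta_\pi^*u_\sigma:M_I\to\Delta_\pi^*M_J. \]
We claim that it is an isomorphism independent of $\sigma$, and define $\nu_\pi$ to be its inverse.

The claim is clear for bijections. If $|J|=|I|+1$, the map is an isomorphism by Lemma \ref{key}. There is then a choice of section only when $\pi$ identifies two elements $i,j\in J$. By (\ref{inverse}), the two inverses, twisted by $\cO(H_{ij})$, are the maps $\mu_{ij}$ and $\mu_{ji}$ on $M_J(H_{ij})/M_J$. They agree because $\tau$ is the identity on simple poles.

For a composite $\pi=\pi''\pi'$, any section $\sigma$ factors as $\sigma'\sigma''$, where $\sigma''=\pi'\sigma$ is a section of $\pi''$ and $\sigma'$ is a section of $\pi'$. Then
\[ \Delta_\pi^*u_\sigma=\Delta_{\pi''}^*(\Delta_{\pi'}^*u_{\sigma'})\circ\Delta_{\pi''}^*u_{\sigma''}. \]
This proves the claim for all $\pi$, and shows that the $\nu_\pi$ are compatible with composition. They are compatible with factorization because $u_\sigma$ is the external product of the corresponding insertions in the blocks.

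\emph{Unit.} The maps $u_\sigma$ are the unit maps for any number of points. They respect factorization, as just noted. They respect restriction because, for $K\subset J$, a section of $\pi:\tilde K\surj\pi(\tilde K)$ extends to a section of $\pi$. In particular, $1\boxtimes m$ restricts to $m$ on each $\Delta_{1a}$.

Thus $\{M_J\}$ is a factorization module with $M_\emptyset=M$. Its action (\ref{action}) is the given one, by the uniqueness in Lemma \ref{rigid}.
\end{proof}

\begin{rem}\label{algebras}
Lemma \ref{key} does not use $\{A_J\}$. Take $I_0=\emptyset$ and $M=\Bbbk$, and define $A_J$ by (\ref{kernel}). The last three steps above then show that $\{A_J\}$ is a factorization algebra with the properties listed before Definition \ref{factdef}, and Lemma \ref{rigid} shows that it is the only one. So the proof does not depend on the theorem of Beilinson and Drinfeld.
\end{rem}

\begin{thebibliography}{9}
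\bibitem{CHA} A. Beilinson and V. Drinfeld, \emph{Chiral Algebras}, AMS Colloquium Publications 51, American Mathematical Society, 2004.
\bibitem{FG} J. Francis and D. Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. (N.S.) 18 (2012), 27--87; arXiv:1103.5803.
\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Mathematical Surveys and Monographs 88, American Mathematical Society, 2004.
\bibitem{G} J. Guzm\'an, \emph{Gluing data for factorization monoids and vertex ind-schemes}, arXiv:2209.09952.
\bibitem{N} E. Nafcha, \emph{Nodal degeneration of chiral algebras I: Global structure and gluing formula}, arXiv:2603.30037.
\bibitem{R} N. Rozenblyum, \emph{Modules over a chiral algebra}, arXiv:1010.1998.
\end{thebibliography}

\end{document}
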